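\documentclass[letterpaper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fc}{\mathcal C}
\newcommand{\fs}{\mathcal S}

\title{Hitting all maximum cliques with a stable set using forced vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
King proved that every graph with $\omega>\frac23(\Delta+1)$ has a stable set meeting all maximum cliques. We give a short proof from first principles. Its main tool is a lemma on arbitrary set families, proved by one extremal choice, which takes the place of the theory of independent transversals. Kostochka's lemma on the clique graph is not needed either.
\end{abstract}

\section{Introduction and motivation}

A stable set that meets every maximum clique makes a good first colour class. If we extend it to a maximal stable set and delete it, then one colour lowers both the clique number $\omega$ and the maximum degree $\Delta$. This is a standard reduction in work on Reed's conjecture \cite{reed98} that $\chi\leq\lceil\frac12(\Delta+1+\omega)\rceil$. Rabern \cite{rabern11} showed that such a set exists whenever $\omega\geq\frac34(\Delta+1)$, and King \cite{king11} found the exact threshold:

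\begin{theorem}[King]\label{thm:main}
Every graph $G$ with $\omega(G)>\frac23(\Delta(G)+1)$ has a stable set that meets all of its maximum cliques.
\end{theorem}

As King observed, equality is not enough. Blowing up each vertex of a 5-cycle into a clique of size $t$ gives $\omega=2t$ and $\Delta+1=3t$, and a stable set meets at most four of the five maximum cliques.

The shortest complete proof of Theorem \ref{thm:main} that we know is the condensed form of King's argument given by King and Reed \cite[Appendix A.2]{kingreed16}. It first uses lemmas of Hajnal \cite{hajnal65} and Kostochka \cite{kostochka80} to show that the maximum cliques in each component of their intersection graph have many vertices in common. It then chooses nonadjacent representatives of these common parts, using a lopsided extension of Haxell's theorem on independent transversals \cite{haxell95,haxell01}.

Most of the work is in this second step. Following Haxell and Aharoni, Berger, and Ziv \cite{aharonibz07}, one builds a totally dominating set from a sequence of transversals, each optimized subject to all the earlier choices. Other elementary proofs of Haxell's theorem use lexicographic descent on augmenting sequences (see \cite[Section 2.2]{buysko25}), or an induction that deletes edges and merges parts (\cite{haxellszabo06,haxell11}; see also \cite[Section 7]{rabern12}). The Local Lemma avoids these arguments, but gives a worse constant than $\frac23$ \cite{cranstonrabern13}.

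We replace this step with the following lemma, in which there is no graph at all. We say that a set {\em avoids} another if the two are disjoint.

\begin{lemma}\label{lem:force}
Let $k\geq 0$ and let $\fs$ be a nonempty family of subsets of a finite set $V$. There are sets $B,Y\subseteq V$ with $|B|+|Y|\leq k|Y|$ such that
\begin{itemize}
\item[(a)] every member of $\fs$ that avoids $B$ contains $Y$, and
\item[(b)] for every $E\subseteq V\setminus Y$ with $|E|\leq k$, some member of $\fs$ avoids $B\cup E$.
\end{itemize}
In particular, taking $E=\emptyset$, some member of $\fs$ contains $Y$.
\end{lemma}

Think of $B$ as a set of banned vertices, and of $Y$ as the vertices that we are forced to use as a result. The proof simply forces as many vertices as the inequality allows.

In Section \ref{sec:hit} we deduce Theorem \ref{thm:main} with one count and one exchange of a vertex. We only ever consider the maximum cliques through a single vertex, so we need neither the intersection graph nor Kostochka's lemma. In Section \ref{sec:force} we prove Lemma \ref{lem:force}. No outside result is assumed.

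\section{Hitting the maximum cliques with central vertices}\label{sec:hit}

Graphs are finite, simple, and nonempty. We write $N(v)$ for the set of neighbours of $v$, and $N[v]$ for $N(v)\cup\{v\}$. Besides Lemma \ref{lem:force} we need only Hajnal's inequality \cite{hajnal65}, which we include with its usual proof.

\begin{lemma}[Hajnal]\label{lem:hajnal}
If a nonempty collection of maximum cliques of $G$ has intersection $F$ and union $D$, then $|F|+|D|\geq 2\omega(G)$.
\end{lemma}

\begin{proof}
Equality holds for one clique. Adding a maximum clique $C$ to the collection removes $|F\setminus C|$ vertices from $F$ and adds $|C\setminus D|$ vertices to $D$. Each vertex of $F$ is adjacent to all other vertices of $D$, so $(F\setminus C)\cup(C\cap D)$ is a clique. It is no larger than $C$, so $|F\setminus C|\leq|C\setminus D|$, and the sum does not decrease.
\end{proof}

Let $\fc_v$ be the set of maximum cliques containing the vertex $v$. Call $v$ {\em central} if no vertex $u$ has $\fc_u\supsetneq\fc_v$; in particular $\fc_v$ is then nonempty. Every maximum clique contains a central vertex, namely any of its vertices $v$ with $|\fc_v|$ largest. For central $v$, put
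$$F_v=\bigcap_{C\in\fc_v}C,\qquad D_v=\bigcup_{C\in\fc_v}C,\qquad E_v=N(v)\setminus D_v.$$
Thus $D_v$ and $E_v$ partition $N[v]$, and $E_v$ consists of the neighbours of $v$ that share no maximum clique with $v$. If $x\in F_v$ then $\fc_x\supseteq\fc_v$, so
\begin{equation}\label{eq:twin}
\text{every $x\in F_v$ satisfies $\fc_x=\fc_v$ and is central.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=\Delta+1-\omega\geq0$, so that the hypothesis reads $2\omega-(\Delta+1)>k$. A central vertex $v$ has $|E_v|\leq\Delta+1-|D_v|$. Since $|D_v|\geq\omega$, and $|D_v|\geq2\omega-|F_v|$ by Lemma \ref{lem:hajnal}, we get
\begin{equation}\label{eq:size}
|E_v|\leq k\qquad\text{and}\qquad|F_v|>k+|E_v|.
\end{equation}

Let $H$ be the subgraph induced by the central vertices. We claim that every maximum stable set of $H$ meets every maximum clique $C$ of $G$. Suppose that this fails for some $C$, and let $\fs$ be the family of maximum stable sets of $H$ that avoid $C$. Take $B$ and $Y$ from Lemma \ref{lem:force}, with $V=V(G)$.

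Let $c\in C$ be central. The set $N(c)\setminus C$ has at most $k$ vertices. Every $S\in\fs$ meets it, since otherwise $S\cup\{c\}$ would be a larger stable set of $H$. By (b), it follows that $Y\neq\emptyset$.

As $Y$ lies in a member of $\fs$, its vertices are central and no two of them share a clique. So by \eqref{eq:twin} the sets $F_y$ for $y\in Y$ are pairwise disjoint, and \eqref{eq:size} gives
$$\Bigl|\bigcup_{y\in Y}F_y\Bigr|\ >\ k|Y|+\sum_{y\in Y}|E_y|\ \geq\ \Bigl|B\cup Y\cup\bigcup_{y\in Y}E_y\Bigr|.$$
Hence there are $y\in Y$ and $x\in F_y\setminus(B\cup Y)$ such that $x\notin E_z$ for all $z\in Y$. The conditions $x\in E_z$ and $z\in E_x$ are equivalent, so $E_x$ avoids $Y$.

By (b), some $S\in\fs$ avoids $B\cup E_x$, and by (a) it contains $y$. Now $N[x]=D_y\cup E_x$ by \eqref{eq:twin}, and $D_y\subseteq N[y]$, so $S\cap N[x]=\{y\}$. Therefore $S'=(S\setminus\{y\})\cup\{x\}$ is a maximum stable set of $H$. It avoids $C$, because $y\notin C$ and $\fc_x=\fc_y$. So $S'$ is a member of $\fs$ that avoids $B$ and does not contain $y$, contradicting (a).
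\end{proof}

\section{Forcing many vertices by banning few}\label{sec:force}

\begin{proof}[Proof of Lemma \ref{lem:force}]
Call a set {\em avoidable} if some member of $\fs$ avoids it. Consider the pairs $(B,Y)$ of subsets of $V$ such that $B$ is avoidable, $|B|+|Y|\leq k|Y|$, and (a) holds. One such pair is $(\emptyset,\emptyset)$. Choose one with $|Y|$ as large as possible.

Suppose that (b) fails for a set $E$. Let $A$ be a maximal subset of $E$ for which $B\cup A$ is avoidable. Then $A\neq E$, so we can pick $z\in E\setminus A$. By the maximality of $A$, every member of $\fs$ that avoids $B\cup A$ contains $z$. Since $z\notin Y$ and $|A|+1\leq k$, the pair $(B\cup A,\,Y\cup\{z\})$ contradicts our choice.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete. It made no use of King's lopsided transversal theorem \cite{king11}, but that theorem also follows in a few lines from Lemma \ref{lem:force}. An {\em independent transversal} of disjoint vertex sets $V_1,\ldots,V_r$ is a stable set consisting of one vertex from each.

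\begin{theorem}[King]\label{thm:isr}
Let $k$ be a positive integer, and let the nonempty stable sets $V_1,\ldots,V_r$ partition the vertices of a graph $G$. Suppose that $|N(u)|\leq\min\{k,|V_i|-k\}$ for all $i$ and all $u\in V_i$. Then every vertex $v$ lies in an independent transversal of $V_1,\ldots,V_r$.
\end{theorem}

\begin{proof}
Say $v\in V_r$, and let $\fs$ be the family of independent transversals of $V_1,\ldots,V_{r-1}$. It is $\{\emptyset\}$ if $r=1$, and otherwise it is nonempty by induction on $r$. Take $B$ and $Y$ from Lemma \ref{lem:force}, with $V=V(G)$, and let $N(Y)=\bigcup_{y\in Y}N(y)$. If $v\notin N(Y)$, then by (b) some $S\in\fs$ avoids $N(v)$, and $S\cup\{v\}$ is the desired transversal.

So suppose $v\in N(Y)$. As $Y$ lies in a member of $\fs$, it meets exactly $|Y|$ parts, and their union $U$ does not contain $v$. We have
$$|U|\ \geq\ k|Y|+\sum_{y\in Y}|N(y)|\ \geq\ |B\cup Y\cup N(Y)|.$$
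Since $v\in N(Y)\setminus U$, some $x\in U$ lies outside $B\cup Y\cup N(Y)$. By (b), some $S\in\fs$ avoids $B\cup N(x)$. By (a), the vertex $y$ of $Y$ in the same part as $x$ belongs to $S$. Replacing $y$ with $x$ gives a member of $\fs$ that violates (a).
\end{proof}

When every part has at least $2k$ vertices, this gives Haxell's theorem. It also shows where the saving comes from. The earlier arguments grow a sequence of vertices $x_1,x_2,\ldots$ and must remember its order, because an exchange is shown to improve the choice made at one particular earlier stage. Here $B\cup Y$ stands in for the union of the sets $N(x_i)$, and we remember only a bound on its size. The vertices of $Y$ cannot be exchanged at all without using $B$, so one exchange is an immediate contradiction.

\section{Acknowledgements}

Several ingredients above are borrowed. Lemma \ref{lem:hajnal} is Hajnal's. The plan of hitting the maximum cliques inside their common intersections comes from Kostochka \cite{kostochka80} and Rabern \cite{rabern11}. The estimates \eqref{eq:size} are King's lopsided bounds \cite{king11}, taken at a vertex instead of at a component of the clique graph; by Kostochka's lemma, our graph $H$ is in fact the one that King uses. Finding an undominated vertex by counting and then exchanging it into a transversal is Haxell's idea \cite{haxell95,haxell01}. What is new, to our knowledge, is Lemma \ref{lem:force} as a substitute for the iterative part of her argument, together with the use of central vertices to bypass Kostochka's lemma.

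\end{document}
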